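# Exact Limits on Rectification and Phase Locking for Particles on Two Dimensional Periodic Substrates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast, and in which directions, an overdamped particle can drift on a substrate with square symmetry under a longitudinal DC drive $F$ and a circular AC drive of amplitude $A$. We prove that the supremum of the transverse velocity over all such substrates is $\frac12\sqrt{F^2+A^2}$ for $F<\sqrt2A$ and $\frac14(F+\sqrt{F^2+2A^2})$ otherwise, and that drift against the DC drive is possible exactly when $F<A$. Stable phase-locked steps densely fill an explicit region of the velocity plane. For $F\le A/2$ and for $F\ge A$, no velocity outside this region can occur.

---

A particle driven over a periodic potential by DC and AC forces can lock to the AC frequency, producing Shapiro steps [1], and a broken symmetry can rectify the AC force into a net drift [2]. Reichhardt, Olson, and Hastings [3] discovered in simulations that the two effects combine on a symmetric square array of pins when the AC drive is circular. The particle then moves transverse to the DC drive by up to one lattice constant per cycle, which they reproduced with a toy map. Later simulations charted the rectifying regions [4] and found purely transverse motion [5] and, for a linear AC drive with weak noise, motion in almost any direction [6]. Related transport occurs for colloids on magnetic lattices [7], for chiral swimmers [8], and on quasicrystalline surfaces [9]. Each of these works treats particular potentials. Optimal waveforms and potentials are known for some 1D ratchets [10], and torus maps with prescribed rotation sets can be constructed [11], but such maps need not come from a static potential. We know of no earlier result that says which velocities the 2D system can have.

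In this work we answer that question for the equation of motion of Ref. [3], allowing any substrate with square symmetry. We prove upper bounds on the drift and then construct substrates whose stable steps come arbitrarily close to them. The answer is exact except in a cone of backward directions when $A/2<F<A$, where we fix the maximum speed to within 15%. All of the results are analytic.

We consider a particle with unit damping at zero temperature,
$$\dot r=-\nabla U(r)+f(t),\qquad f=F\hat x+A(\hat x\sin\omega t+\hat y\cos\omega t),\tag{1}$$
with $F\ge0$ and $A>0$. A *substrate* is a potential with all the translation, rotation, and mirror symmetries of a square lattice of any spacing $a$. It is smooth except possibly at isolated pins where $U\to+\infty$, so it is bounded below. This includes the screened and (neutralized) unscreened arrays of Ref. [3]. A *drift velocity* $V$ is any limit point of $r(t)/t$ as $t\to\infty$. A *step* is a linearly stable orbit that advances by a lattice vector in $q$ drive periods. It attracts nearby orbits and survives small changes of $F$ with exactly the same velocity.

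We use units in which $\omega=1$ and $A=2$, keeping the letter $A$ in the results. Vectors are written as complex numbers, a dot between them is the scalar product, $\langle\cdot\rangle$ is an average over one period, and $x_+=\max(x,0)$. After a reflection and a time shift, $f=F+2e^{it}$.

The axes and diagonals divide the plane into eight open $45^\circ$ sectors. We call a sector *accessible* if $f(t)$ enters it during the cycle. All eight are accessible for $F<A$, the four with $V_x>0$ for $A\le F<\sqrt2A$, and the two with $|V_y|<V_x$ for $F\ge\sqrt2A$.

To specify the maximum speed, we define for $\lambda\ge0$ the velocity profile
$$\xi_\lambda(t)=\lambda+e^{it}+c_\lambda(t),\qquad c_\lambda=(-\lambda-\cos t)_+ .\tag{2}$$
This is the velocity along a trochoid with the backward motion removed, since ${\rm Re}\,\xi_\lambda=(\lambda+\cos t)_+$. Let
$$v=\langle\xi_\lambda\rangle,\qquad Q=\langle|\xi_\lambda|^2\rangle,\qquad g=2\lambda-Q/v .\tag{3}$$
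For $\lambda\ge1$ we have $v=\lambda$ and $g=\lambda-1/\lambda$. For $\lambda=\cos\beta<1$,
$$\pi v=(\pi-\beta)\lambda+\sin\beta,\qquad \pi Q=(\pi-\beta)(\lambda^2+\tfrac12)+\tfrac32\lambda\sin\beta+\tfrac\pi2 .\tag{4}$$
Since $Q'=2v$, we find $g'=Qv'/v^2>0$, so $g$ increases from $-3\pi/4<-A$ to infinity. For an accessible direction at angle $\phi$ to the DC drive, we solve $g(\lambda)=F\cos\phi$ and set $v_*(\phi)=v(\lambda)$. Let $\mathcal R$ be the set of vectors in the closure of the accessible sectors with $|V|\le v_*(\phi)$.

We establish three results.

*(I)* On every substrate and for every initial condition, each drift velocity lies in the closure of the accessible sectors and obeys
$$|V|^2-FV_x\le A^2/4.\tag{5}$$
If $F\cos\phi\ge-A/2$, it lies in $\mathcal R$.

*(II)* Every vector of rational slope in an accessible sector with $|V|<v_*(\phi)$ is the velocity of a step on some smooth substrate.

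*(III)* For every coprime pair $(m,n)$ in an accessible sector and every sufficiently small $a$, some smooth substrate of spacing $a$ has the integer step $V=(m,n)a\omega/2\pi$, with $q=1$.

Thus for $F\le A/2$ and for $F\ge A$, the closure of the set of possible velocities is exactly $\mathcal R$. For $V_x\ge0$, the condition $|V|\le v_*$ coincides with Eq. (5), which describes a disk centered at $(F/2,0)$. Maximizing $|V_y|$ over the accessible part of the disk gives, for every $F$,
$$\sup|V_y|=\begin{cases}\frac12\sqrt{F^2+A^2},&F<\sqrt2A,\\[2pt] \frac14\left(F+\sqrt{F^2+2A^2}\right),&F\ge\sqrt2A.\end{cases}\tag{6}$$
This limit is independent of frequency, and it tends to $F/2$ for a weak AC drive. Purely transverse motion is limited to speed $A/2$ and is impossible for $F\ge\sqrt2A$. Result (III) shows that the integer steps with one row of transverse motion per cycle seen in Refs. [3,4] have counterparts with any number of rows.

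We begin the proof of (I) with the power balance along a trajectory,
$$\frac{dU}{dt}=(f-\dot r)\cdot\dot r=F\cdot\dot r+1-|\dot r-e^{it}|^2 .\tag{7}$$
Since $dU/dt$ is bounded above, the particle never reaches a pin. We average Eq. (7) over a long time and use that $U$ is bounded below. By the Cauchy–Schwarz inequality the average of the last square is at least $|V|^2$ in the limit, which gives Eq. (5). This use of the power balance is familiar from efficiency bounds for Brownian motors [12].

The restriction on direction comes from the mirror lines, which Ref. [6] noted are invariant under a drive parallel to them. Let $d$ be the signed distance from a mirror line, and suppose the component of $f$ along increasing $d$ is never negative. The normal substrate force vanishes on the line, so locally $\dot d\ge-L|d|$ for some constant $L$, and an orbit with $d\ge0$ keeps $d\ge0$. For $F\ge A$ this applies to the lines $x\in a\mathbb Z$ and gives $V_x\ge0$. For $F\ge\sqrt2A$ it applies to $x\pm y\in a\mathbb Z$ and gives $V_x\ge|V_y|$.

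It remains to treat $-1\le F\cos\phi<0$. Here the path that would saturate Eq. (5) is a trochoid with loops. A particle gains no potential energy around a loop, so the work done there is wasted. To quantify this, call a curve $\rho$ *loop-free* if $\rho(s)=\rho(t)$ implies that $\rho$ is constant on $[s,t]$. We claim that for $0.48\le\lambda<1$, every loop-free Lipschitz curve satisfies
$$\int_0^{2\pi}|w|^2dt\ \ge\ \int_0^{2\pi}c_\lambda^2\,dt,\qquad w=\dot\rho-\lambda-e^{it}.\tag{8}$$
The proof combines a winding argument for chords, in the spirit of Hopf [13], with majorization [14].

The right side of Eq. (8) equals $\beta(1+2\lambda^2)-3\lambda\sin\beta$. It decreases with $\lambda$ and is $0.300$ at $\lambda=0.48$, so we may assume $\int|w|^2<1/3$. Because $x^2=2\int_0^\infty(x-\sigma)_+d\sigma$ for $x\ge0$, it suffices to show for each $0<\sigma<1-\lambda$ that
$$\int_0^{2\pi}(|w|-\sigma)_+dt\ \ge\ \int_0^{2\pi}(c_\lambda-\sigma)_+dt=2(\sin h-h\cos h)\equiv\kappa,\tag{9}$$
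where $\cos h=\lambda+\sigma$ and $0<h<\pi/2$.

Suppose Eq. (9) fails. Let $\Phi(s,t)=\rho(t)-\rho(s)$, let $\Phi_0(s,t)=\int_s^t(\lambda+e^{it'})dt'$, and let $\tau=t-s>0$. Then
$$|\Phi-\Phi_0|<\kappa+\sigma\tau,\qquad|\Phi-\Phi_0|^2<\tau/3 .\tag{10}$$
We compare $\Phi$ with $\Phi_0$ on the boundary of the triangle $s\ge0$, $t\le2\pi$, $\tau\ge2h$. On the side $\tau=2h$,
$$\Phi_0=2h\lambda+2\sin h\;e^{i(s+t)/2},\qquad|\Phi_0|\ge2\sin h-2h\lambda=\kappa+2h\sigma .$$
On the other two sides, $\Phi_0=\lambda\tau+\sin\tau\pm i(1-\cos\tau)$, and there are three cases.

- For $2h\le\tau\le2$, we have ${\rm Re}\,\Phi_0\ge(\lambda+0.45)\tau\ge(1-\lambda)\tau\ge\kappa+\sigma\tau$. The last step uses $\kappa+2h\sigma\le2h(1-\lambda)$.
- For $2\le\tau\le4$, we have $|{\rm Im}\,\Phi_0|>1.4$, so $|\Phi_0|^2>\tau/3$.
- For $\tau\ge4$, we have $|\Phi_0|\ge\sqrt{1+\lambda^2\tau^2}-1\ge0.29\tau$, so again $|\Phi_0|^2>\tau/3$.

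By Eq. (10), $|\Phi-\Phi_0|<|\Phi_0|$ on the whole boundary, so $\Phi$ and $\Phi_0$ wind equally about zero. Now ${\rm Re}\,\Phi_0>0$ on the sides $s=0$ and $t=2\pi$, while on the third side $\Phi_0$ crosses the negative real axis exactly once, at $s+t=2\pi$. The winding number is therefore $\pm1$, and $\Phi$ vanishes somewhere in the triangle. Being loop-free, $\rho$ then rests for a time of at least $2h$. Hence $\Phi=0$ at a point of the side $\tau=2h$, contradicting $|\Phi-\Phi_0|<|\Phi_0|$. This proves Eq. (8).

To apply Eq. (8), we erase the loops of a trajectory $r$ on $[0,T]$. Consider all curves $\rho$ in the range of $r$ that have the same endpoints, have speed at most $\max|\dot r|$, and satisfy
$$U(\rho(t))-U(\rho(s))\le\int_s^t(f-\dot\rho)\cdot\dot\rho\,dt'\qquad\text{for all }s<t.\tag{11}$$
This class contains $r$. It is compact under uniform convergence, because $\int f\cdot\dot\rho$ is continuous and $\int|\dot\rho|^2$ is lower semicontinuous. Choose a member that minimizes $\int|\dot\rho|^2$. Replacing a loop by a pause preserves Eq. (11) and lowers this integral, so the minimizer is loop-free.

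Rotate the axes so that $V$ is real and positive, and shift time so that the AC force is again $2e^{it}$. The DC force is now a vector with real part $g=F\cos\phi$. Equation (4) gives $g(0.48)=-1.025$, so the corresponding $\lambda$ lies in the range of Eq. (8). From Eq. (11) and the second form of Eq. (7),
$$\int_0^T|w|^2dt\le(1+\lambda^2)T+(F-2\lambda)\cdot[r(T)-r(0)]+O(1).$$
Applying Eq. (8) to each full period and dividing by $T$ gives $\langle c_\lambda^2\rangle\le1+\lambda^2+(g-2\lambda)|V|$. Since $\langle c_\lambda^2\rangle+Q=1+\lambda^2$ and $2\lambda-g=Q/v$, this says $|V|\le v$. The proof of (I) is complete.

We next construct the steps. The method is to choose the orbit first and then build a potential around it. The difficulty is that the orbit must cross its own rotated and reflected images, where the potentials required by the two branches must agree. We make the substrate flat at every crossing.

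Fix a coprime pair $(m,n)$ in an accessible sector $C$, and let $\ell$ be the line $nx-my=a/4$. The only point operations that take $\ell$ to a parallel line are $\pm1$. Its parallel images are thus the lines $nx-my\in\pm a/4+a\mathbb Z$, with spacing $a/(2\sqrt{m^2+n^2})$, and the only symmetries preserving $\ell$ are translations along it. The other images cross $\ell$ at points with coordinates in $a\mathbb Q$, finitely many per period. We can therefore choose an integer $K>4(m^2+n^2)$, independent of $a$, such that every crossing is one of the *nodes*
$$z_j=z_0+j\delta,\qquad\delta=a(m,n)/K .$$

Consider a smooth path with $r(t_j)=z_j$, $t_{j+K}=t_j+2\pi q$, and $r(t+2\pi q)=r(t)+K\delta$. We call its part between $t_j$ and $t_{j+1}$ a *link*, and define
$$W_j=\int_{t_j}^{t_{j+1}}(f-\dot r)\cdot\dot r\,dt,\qquad S=\int_0^{2\pi q}\frac{\dot f\cdot\dot r}{|\dot r|^2}\,dt .\tag{12}$$
We will show that three conditions are enough to produce a step with the same $q$ and the same displacement:

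*(i.)* $\dot r\cdot\delta>0$, and the interior of each link lies in the parallelogram $(z_j+C)\cap(z_{j+1}-C)$.

*(ii.)* $\dot r=f$ near each $t_j$, and each $W_j>0$.

*(iii.)* $\dot f\cdot\dot r>0$ at some instant.

First, the path meets its images only at nodes. By (i.) it has no self-intersections and stays within $|\delta|$ of $\ell$. This is less than half the spacing of the parallel images, so it avoids those. If an image of $\ell$ crosses $\ell$ at $z$, then by symmetry $z$ is a node of both lines. Apart from $z$ itself, the entire path lies in $z+(C\cup-C)$. Its image lies in a different pair of opposite sectors at $z$, so the two meet only there.

Second, we retime the path, without changing its shape, so that $S>0$ and every $W_j=0$. By (iii.) there is a short interval $J$, away from the nodes, with $\dot f(t)\cdot\dot r(t')>0$ for all $t,t'\in J$. On $J$ we replace $r(t)$ by $r(\psi(t))$, where $\psi$ is smooth, equals $t$ near the ends, obeys $0<\psi'\le2$, and has $\psi'=\epsilon$ on the middle third. This changes the work by $O(|J|)$ uniformly in $\epsilon$, so for short $J$ all the $W_j$ remain positive and bounded. The contribution of $J$ to $S$ is at least a positive constant times $1/\epsilon$.

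In each link we now choose another interval away from the nodes, and on it a retiming $\psi_j$ that equals $t$ near the ends. A sufficiently steep $\psi_j$ makes $\int|\dot r|^2dt$ as large as we wish while $\int f\cdot dr$ stays bounded. We fix one that makes $W_j<0$ for all $\epsilon$. The retimings $(1-\mu_j)t+\mu_j\psi_j(t)$ with $0\le\mu_j\le1$ change $S$ by a bounded amount, independent of $\epsilon$. We take $\epsilon$ small enough that $S>0$ for all $\mu_j$, and then choose each $\mu_j$ by continuity so that $W_j=0$. All retimings are repeated with period $2\pi q$.

Third, we define the potential. Let $\nu(t)$ be the unit normal to the path, and set
$$u(t)=\int_{t_0}^t(f-\dot r)\cdot\dot r\,dt',\qquad p(t)=(f-\dot r)\cdot\nu .$$
Both functions are periodic and vanish on an open interval around each $t_j$. Let $\chi(t)$ be a smooth periodic function that vanishes on a smaller closed interval around each $t_j$ and is positive elsewhere. In a thin tube around the path, put
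$$U_0\big(r(t)+s\nu(t)\big)=B(s)\left[u(t)+p(t)s+\tfrac12\Lambda\chi(t)s^2\right],\tag{13}$$
where $B$ is a smooth cutoff equal to 1 near $s=0$, and set $U_0=0$ outside the tube. Since $U_0$ vanishes near the nodes, its support avoids all other images of the path when the tube is thin enough. The sum $U$ of the distinct images of $U_0$ is then a smooth substrate that equals $U_0$ near the path. On the path $\nabla U=f-\dot r$, so the path solves Eq. (1).

To check stability, note that the Hessian along the orbit is $H=H_0(t)+\Lambda\chi\,\nu\nu^T$, with $H_0$ independent of $\Lambda$. Differentiating Eq. (1) gives $H\dot r=\dot f-\ddot r$, so the tangential diagonal element of $H$ is
$$H_\parallel=\frac{\dot f\cdot\dot r}{|\dot r|^2}-\frac{d}{dt}\ln|\dot r|,\qquad\int_0^{2\pi q}H_\parallel\,dt=S.$$
Where $\chi>0$, the smaller eigenvalue $H_{\min}$ increases to $H_\parallel$ as $\Lambda\to\infty$. Where $\chi=0$, the whole Hessian vanishes. By monotone convergence, $\int H_{\min}dt>0$ for large $\Lambda$. A linear perturbation $\varepsilon$ obeys $d|\varepsilon|/dt\le-H_{\min}|\varepsilon|$, so it contracts over each period of the orbit. The orbit is a step.

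We now exhibit paths obeying (i.)–(iii.), using one simple operation. Suppose a smooth velocity profile $\xi$ on a closed time interval takes values in an open convex cone that also contains $f$ at the two ends. We *splice* it by forming $\zeta f+(1-\zeta)(\xi+b)$. Here $0\le\zeta\le1$ is a cutoff that equals 1 near the ends and vanishes outside short end intervals, and the constant vector $b$ keeps the total displacement fixed. As the end intervals shrink, $b\to0$, the values stay in the cone, and the work converges to that of $\xi$. Spliced profiles join smoothly, since each equals $f$ near the junction.

For (II), we again take axes along $V$. Equations (2) and (3) give $\langle e^{it}\cdot\xi_\lambda\rangle=Q-\lambda v$, and hence
$$\langle f\cdot\xi_\lambda\rangle=gv+2(Q-\lambda v)=Q.\tag{14}$$
With $\theta=|V|/v_*<1$, the profile $\theta\xi_\lambda$ thus has mean $V$ and positive mean work $\theta(1-\theta)Q$. Convolving it with a narrow, strictly positive periodic kernel preserves both properties and makes it smooth, with a positive component along $V$. Choose a phase $t_0$ with $f(t_0)\in C$. On $[t_0,t_0+2\pi]$, splice this profile within the half-plane $\xi\cdot V>0$ and call the result $\xi$. Also splice the constant profile $V$ within $C$ and call the result $\eta$.

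Each period of $\xi$ or $\eta$ advances the particle by $2\pi V$. Any sequence of them therefore stays within a fixed distance $M$ of uniform motion. Choose $k\ge1$ so that the closed disk of radius $M$ about $Vt$ lies in $C$ for all $t\ge2\pi k$. We let each link consist of $k$ periods of $\eta$, then $N$ periods of $\xi$, then $k$ periods of $\eta$, and we fix $a$ by $\delta=2\pi(N+2k)V$.

The link lies in $z_j+C$ during its first $k$ periods because $\eta\in C$, and afterward by the choice of $k$. The same argument from the other end completes (i.). Condition (ii.) holds for large $N$, since every period of $\xi$ adds the same positive work. Condition (iii.) holds because $\eta$ is close to $V$ for most of the cycle, while $\dot f\cdot V>0$ for half of it. This proves (II).

For (III), choose $t_0<\dots<t_{K-1}$ within an interval of phases on which $f\in C$, and set $t_K=t_0+2\pi$. On link $j$ take the velocity $b_j(t)\delta$, where $b_j>0$ is smooth, has unit integral, and is concentrated near $t_j$ so that $\int b_jf\cdot\delta\,dt>0$. Then
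$$W_j=\int b_j\,f\cdot\delta\,dt-|\delta|^2\int b_j^2\,dt .$$
The first term is linear in $a$ and the second is quadratic, so $W_j>0$ for small $a$. Splicing within $C$ gives (ii.). All velocities lie in $C$, which gives (i.), and they are nearly parallel to $\delta$ for most of the cycle, which gives (iii.). This proves (III).

Our characterization is incomplete for $F\cos\phi<-A/2$, which occurs only when $A/2<F<A$. There (II) and Eq. (5) still bracket the maximum speed closely. Equations (7) and (14) give $v_*^2-gv_*=1-{\rm Var}(c_\lambda)$, where the variance is taken over one period. Since $c_\lambda=(c_0-\lambda)_+$, this variance is at most ${\rm Var}(c_0)=\frac14-\pi^{-2}<0.15$. As $g<0$, it follows that $v_*$ exceeds 85% of the speed allowed by Eq. (5). We expect that $v_*$ is the true limit here as well, but we have not proved it.

The bounds (I) apply directly to the models of vortices in pinning arrays and of charged colloids considered in Ref. [3], and they limit any sorting device governed by Eq. (1). The substrates in (II) and (III) are designed networks of narrow channels, for which colloids in programmable optical landscapes are a natural setting. Their steps are linearly stable, so they survive fabrication errors that are small in $U$ and its first two derivatives. We have not estimated the widths or basins of these steps, and other attractors may coexist with them. Our construction reaches the axis and diagonal directions only as limits, and we make no claim that a simple array with one pin per cell approaches Eq. (6).

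In conclusion, we have proved that stable transverse rectification occurs on symmetric square substrates under DC and circular AC drives, and we have found its exact upper limit for every drive. The possible velocities are restricted by the power balance, by the mirror lines, and by the work lost in closed loops. For $F\le A/2$ and $F\ge A$ these are the only restrictions, and phase-locked steps come arbitrarily close to every velocity they allow.

---

[1] S. Shapiro, Phys. Rev. Lett. **11**, 80 (1963).

[2] P. Reimann, Phys. Rep. **361**, 57 (2002).

[3] C. Reichhardt, C. J. Olson, and M. B. Hastings, Phys. Rev. Lett. **89**, 024101 (2002); arXiv:cond-mat/0110330.

[4] C. Reichhardt, C. J. Olson Reichhardt, and M. B. Hastings, Phys. Rev. E **69**, 056115 (2004).

[5] C. Reichhardt and C. J. Olson Reichhardt, Phys. Rev. E **68**, 046102 (2003).

[6] D. Speer, R. Eichhorn, and P. Reimann, Phys. Rev. Lett. **102**, 124101 (2009).

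[7] P. Tierno, T. H. Johansen, and T. M. Fischer, Phys. Rev. Lett. **99**, 038303 (2007).

[8] A. Nourhani, V. H. Crespi, and P. E. Lammert, Phys. Rev. Lett. **115**, 118101 (2015).

[9] S. Mishra, A. Ryabov, and P. Maass, arXiv:2606.06026.

[10] S. J. Lade, arXiv:0804.4314; F. Berger, T. Schmiedl, and U. Seifert, arXiv:0807.4644.

[11] J. Kwapisz, Ergodic Theory Dynam. Systems **12**, 333 (1992).

[12] I. Derényi, M. Bier, and R. D. Astumian, Phys. Rev. Lett. **83**, 903 (1999); A. Dechant and S.-i. Sasa, arXiv:1803.09447.

[13] H. Hopf, Compositio Math. **2**, 50 (1935).

[14] G. H. Hardy, J. E. Littlewood, and G. Pólya, *Inequalities* (Cambridge University Press, 1934).
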